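# Nonlinear Stability of Fat Mills for a 2nd Order Model in Swarming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fat mills, the rotating annular swarms produced by self-propulsion, friction and repulsive-attractive interactions. For the continuum model with Newtonian repulsion and quadratic attraction, we prove that the mill is nonlinearly exponentially stable, up to translations, when the self-propulsion is strong and the asymptotic speed is small. The density, the velocity and both free boundaries may be perturbed, and no symmetry or spectral hypothesis is imposed. The result persists under small smooth changes of the potential. We also show that the mill is linearly unstable at large speed.

## 1. Introduction

Milling, the collective rotation of a group around an empty core, is one of the basic patterns of collective motion. A standard individual-based model that produces it is

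$$
\dot x_j=v_j,\qquad \dot v_j=(\alpha-\beta|v_j|^2)v_j-\frac1N\sum_{l\ne j}\nabla W(x_j-x_l),\qquad x_j,v_j\in\mathbb R^2, \tag{1.1}
$$

with $\alpha,\beta>0$; see [15, 11]. Self-propulsion and friction select the asymptotic speed $u_0=\sqrt{\alpha/\beta}$. A large swarm with one velocity at each point is described by the continuum model [15, 9, 4]

$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u=(\alpha-\beta|u|^2)u-\nabla W*\rho,\qquad \int\rho=1. \tag{1.2}
$$

The stability theory of (1.1) has concentrated on flocks and rings. Albi, Balagué, Carrillo and von Brecht [1] reduced the linear instability of flock rings to a first order problem. Carrillo, Huang and Martin [5] proved nonlinear stability of flocks for fixed $N$ under spectral assumptions. Mill rings were analyzed mode by mode in [2, 1], and under symmetric perturbations in [6]. The rotating states of the purely quadratic potential were treated in [14].

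The mills in the simulations of [15, 9] are not rings. They fill an annulus, and since all individuals have the same speed, they rotate differentially. Profiles of these *fat mills* were computed in [15, 4, 7]. In [1] they were observed to persist at low speed and to break into clusters at higher speed. There is a linear modal analysis for a different model confined between circular walls [10]. However, we know of no stability theorem, linear or nonlinear, for non-radial perturbations of a fat mill of (1.2).

We address this question for

$$
W(x)=\frac{|x|^2}{2}-\log|x|, \tag{1.3}
$$

the case $(a,b)=(2,0)$ of the power laws $|x|^a/a-|x|^b/b$. Our main result is that **there are absolute constants $\alpha_*,u_*>0$ such that the fat mill is nonlinearly exponentially stable whenever $\alpha\ge\alpha_*$ and $u_0\le u_*$** (Theorem 2). The same conclusion holds for nearby potentials (Corollary 1). A restriction on the speed is necessary: for every $\alpha$, the mill has a growing mode when $u_0$ is large (Theorem 3).

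The main idea comes from the fixed-speed limit $\alpha\to\infty$, considered for kinetic equations in [3]. In that limit the eigenvalue problem can be diagonalized exactly, despite the shear, and it has a flux that is monotone in the radius. The limit problem still has neutral modes. We therefore correct the flux, in the spirit of Kreiss symmetrizers, to capture a damping of order $1/\alpha$ in all angular modes at once. The first angular mode contains a slow precession of the core, whose damping needs a separate computation. For the nonlinear problem we follow Ebin and Marsden [12] in viewing the Lagrangian equations as a smooth ODE, and we relabel the particles at regular time intervals.

Section 2 introduces the mill and the class of solutions. Section 3 contains the linear analysis, and Section 4 the nonlinear one. Section 5 treats large speeds.

## 2. Continuum model & fat mills

### 2.1. Mill solutions

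**Definition 1.** A *fat mill* is a stationary solution of (1.2) with $u=u_0e_\theta$ and with a bounded radial density supported on an annulus.

This requires $\nabla W*\rho=u_0^2e_r/r$ on the support. For (1.3), take $\rho=1/\pi$ on $u_0<r<\sqrt{1+u_0^2}$. Newton's theorem gives

$$
\partial_r(W*\rho)=r-\frac{r^2-u_0^2}{r}=\frac{u_0^2}{r},
$$

so this is a fat mill. The same annulus appears in [8], where a central predator plays the role of the centrifugal force.

We divide lengths and velocities by $u_0$ and multiply the density by $\pi$. The mill becomes

$$
\rho=1,\quad u=e_\theta\quad\text{on}\quad A=\{1<|x|<R\},\qquad R^2=1+u_0^{-2}.
$$

Its angular velocity is $\Omega=1/r$.

### 2.2. Solutions with a free boundary

Fix an integer $k\ge3$. A *state* consists of a domain $X(A)$, where $X$ is an $H^k$ diffeomorphism of $\bar A$ onto its image, together with a velocity $u\in H^k$ and a positive density $\rho\in H^{k-1}$ of mass $|A|$ on that domain.

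The boundary moves with the swarm. Along characteristics, $\mu=(\rho\circ X)\det\nabla X$ is constant in time, and (1.2) becomes

$$
\ddot X=\alpha(1-|\dot X|^2)\dot X-X+\frac1{|A|}\int_AX\mu+\mathcal N[X,\mu], \tag{2.1}
$$

$$
\mathcal N[X,\mu](x)=\frac1\pi\int_A\frac{X(x)-X(x')}{|X(x)-X(x')|^2}\,\mu(x')\,dx'.
$$

A *solution* is a curve of states given by a solution $X\in C^2_tH^k$ of (2.1).

**Definition 2.** The distance from a state to the mill centered at $p\in\mathbb R^2$ is

$$
d_p=\inf_X\Big(\|X-p-\mathrm{Id}\|_{H^k(A)}+\|u\circ X-e_\theta\|_{H^k(A)}+\|\mu-1\|_{H^{k-1}(A)}\Big),
$$

where $X$ runs over the parametrizations of the domain.

We use the following standard transmission regularity [16, Ch. 4]. Let $B\supset\bar A$ be a disc. If $f$ is supported in $\bar B$ and is $H^{k-1}$ on each component of $B\setminus\partial A$, then $\nabla\log|\cdot|*f$ is $H^k$ on each component. The same conclusion holds if $f$ is a measure on $\partial A$ with density in $H^{k-1/2}$.

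## 3. Linear stability analysis for fat mills

### 3.1. The linearized system

Write the velocity as $e_\theta+v$, the density as $1+\sigma$, and the boundaries as $r=1+\eta_-$ and $r=R+\eta_+$. Let $D=\partial_t+\Omega\partial_\theta$. The linearized equations are

$$
\begin{aligned}
Dv_r-2\Omega v_\theta&=-\partial_r\phi,& D\sigma+\operatorname{div}v&=0,\\
Dv_\theta+\Omega v_r+2\alpha v_\theta&=-r^{-1}\partial_\theta\phi,\qquad& D\eta_\pm&=v_r\quad\text{on }\partial A,
\end{aligned} \tag{3.1}
$$

where

$$
\phi(x)=-\frac1\pi\int\log|x-x'|\,d\Sigma(x')-\frac{x}{|A|}\cdot\int x'\,d\Sigma(x'),\qquad
\Sigma=\sigma1_A+\eta_+\delta_{r=R}-\eta_-\delta_{r=1}.
$$

We write (3.1) as $\dot w=\mathcal Lw$ on the Hilbert space

$$
\mathcal H=\Big\{w=(v,\sigma,\eta_\pm)\in H^k(A)\times H^{k-1}(A)\times H^{k-1/2}(\partial A):\ \int d\Sigma=0\Big\}.
$$

In polar components, $\mathcal L$ is a bounded perturbation of $-\Omega\partial_\theta$, so it generates a $C_0$ group. Its kernel contains the translation modes $w_p=(-p\cdot\nabla e_\theta,0,p\cdot e_r)$. The Fourier modes $e^{im\theta}$ decouple, and by conjugation it suffices to treat $m\ge0$.

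**Lemma 1.** *The mode $m=0$ decays exponentially for all $\alpha>0$ and $R>1$.*

*Proof.* The field $E=-\partial_r\phi$ satisfies $(rE)_r=2r\sigma$, and $E=-2\eta_\pm$ on the boundary. Hence its $H^k$ norm is equivalent to the norm of $(\sigma,\eta_\pm)$. Moreover $\partial_tE=-2v_r$. At each $r$, the vector $(v_r,v_\theta,E)$ therefore solves a linear ODE with characteristic polynomial

$$
\lambda^3+2\alpha\lambda^2+(2+2\Omega^2)\lambda+4\alpha.
$$

By the Routh–Hurwitz criterion, its roots have negative real part, uniformly on $[1,R]$. Derivatives in $r$ of the matrix exponential add only polynomial factors in $t$. ∎

### 3.2. Reduction to a boundary value problem

Let $m\ge1$ and $\xi=\operatorname{Re}\lambda\ge0$. We use the variable $\tau=m\log r\in[0,L]$, where $L=m\log R$, and denote $d/d\tau$ by a prime. Set

$$
\varepsilon=\frac1{2\alpha},\qquad s=\lambda+im\Omega=\xi+iz,\qquad b=\frac1{s+2\alpha},\qquad \Omega_m=\frac\Omega m.
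$$

Then $s'=-i\Omega$, $\Omega'=-\Omega_m$ and $b'=i\Omega b^2$. Also $|b|\le\varepsilon$ and $|bs-\frac12|\le\frac12$.

Put $\Phi=m\phi$, $U=rv_r$ and $V=rv_\theta$. In the core, $\phi$ is a multiple of $r^m$. For $r>R$, it is a multiple of $r^{-m}$ if $m\ge2$, and of $(R^2-1)/r-r$ if $m=1$. Thus $\Delta\phi=-2\Sigma$ gives

$$
r^2\sigma=-\tfrac m2(\Phi''-\Phi),\qquad 2\eta_-=(\Phi'-\Phi)(0),\qquad 2R\eta_+=(\Phi'-K\Phi)(L), \tag{3.2}
$$

where

$$
K=-1\quad\text{if }m\ge2,\qquad K=2R^2-1\quad\text{if }m=1.
$$

The equation $(\lambda-\mathcal L)w=f$ is equivalent to

$$
sU-2\Omega V+\Phi'=f_1,\qquad V/b+\Omega U+i\Phi=f_2,\qquad s(\Phi''-\Phi)-2(U'+iV)=-2f_3,
$$

with $s(\Phi'-\Phi)-2U=2f_-$ at $0$ and $s(\Phi'-K\Phi)-2U=2f_+$ at $L$. Here

$$
(f_1,f_2,f_3,f_-,f_+)=(rf_{v_r},\ rf_{v_\theta},\ r^2f_\sigma/m,\ f_{\eta_-},\ Rf_{\eta_+}).
$$

Eliminating $V$ and setting $f_4=f_1+2\Omega bf_2$, we obtain

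$$
\begin{aligned}
\Phi'&=-\tilde sU-2i\Omega b\Phi+f_4,\\
GU'&=SU-T\Phi+sf_4'-2i\Omega bsf_4-2ibf_2+2f_3,
\end{aligned} \tag{3.3}
$$

where

$$
\begin{gathered}
\tilde s=s+2\Omega^2b,\qquad G=2+s\tilde s,\qquad T=s+2b+2\Omega^2b^2s-2i\Omega_mbs,\\
S=i\Omega(s+2b+2bs^2+2\Omega^2b^2s)+4\Omega\Omega_mbs.
\end{gathered}
$$

With $\tilde\varepsilon=2\alpha|b|^2$, we have

$$
\operatorname{Re}G\ge2-z^2,\qquad \operatorname{Im}G=2z(\xi+\tilde\varepsilon\Omega^2). \tag{3.4}
$$

Hence $G\notin(-\infty,0]$. Let $g=\sqrt G=g_1+ig_2$, with $g_1>0$. Then

$$
g_1g_2=z(\xi+\tilde\varepsilon\Omega^2),\qquad a:=\operatorname{Re}\frac sg=\frac{\xi g_1+zg_2}{|G|}\ge0. \tag{3.5}
$$

Finally, set $Z=gU$ and $y=(\Phi,Z)$. Direct differentiation gives

$$
S+\tfrac12G'=i\Omega b(2G-n),\qquad n=2+\Omega^2+\Omega^2bs+2i\Omega_ms.
$$

The homogeneous problem is therefore

$$
\Phi'=-2i\Omega b\,\Phi-\frac{\tilde s}{g}Z,\qquad Z'=-\frac Tg\Phi+i\Omega b\Big(2-\frac nG\Big)Z, \tag{3.6}
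$$

$$
Z=-\frac sg(1+2i\Omega b)\Phi\quad\text{at }0,\qquad Z=-\frac sg(K+2i\Omega b)\Phi\quad\text{at }L. \tag{3.7}
$$

### 3.3. A monotone flux

For $\varepsilon=0$, system (3.6) gives $-\operatorname{Re}(\bar\Phi Z)'=a|y|^2$. But then $a$ vanishes when $\xi=0$ and $z^2<2$. To find the damping there, we define

$$
F=-\operatorname{Re}(M\bar\Phi Z),\qquad M=1+\frac{bs}2,\qquad \vartheta=\min(1,\Omega^2+|s|^2),\qquad \omega=a+\frac{\varepsilon\vartheta}{|g|}.
$$

For the rest of this section $\varepsilon$ is small. Constants, including those in $O$, $\lesssim$ and $\asymp$, are absolute unless stated otherwise.

**Lemma 2.** *There are $\delta_*,c_1,C_1>0$ such that the following hold.*

1. *We have $\omega\gtrsim\varepsilon\vartheta$. If $|s|\ge1.45$, then $a\asymp1$.*
2. *Solutions of (3.6) satisfy*
$$
F'\ge\big(c_1\omega-C_1\varepsilon1_{\{\Omega_m>\delta_*\}}\big)|y|^2,\qquad \big|(|y|^2)'\big|\lesssim(\omega+\varepsilon)|y|^2.
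$$
3. *If $Z=\mp(s/g)(1\pm2i\Omega b)\Phi$, then $\pm F\ge-C_1\varepsilon\vartheta|y|^2$.*

*Proof.* Differentiation gives $F'=P|Z|^2+Q|\Phi|^2-\operatorname{Re}(J\bar\Phi Z)$, where

$$
P=\operatorname{Re}\frac{\bar M\tilde s}g,\qquad Q=\operatorname{Re}\frac{MT}g,\qquad J=i\Omega M\Big(2\bar b+2b-\frac{bn}G\Big)-\frac{i\Omega b}2(1-bs).
$$

*Step 1: $|s|\ge1.45$.* Let $\kappa=(1+2/s^2)^{-1/2}$. Since $|2/s^2|<0.96$, we have $|\kappa|\asymp1$ and $|\arg\kappa|<\pi/4$. Each of $s/g$, $\tilde s/g$ and $T/g$ equals $\kappa+O(\varepsilon)$, and $J=O(\varepsilon)$. Also $|M-\frac54|\le\frac14$, so $|\arg M|<\pi/12$. Hence $a,P,Q\asymp1$, and all the assertions follow.

*Step 2: expansions for $|s|\le3/2$.* We assume this bound from now on. Both $b$ and $\tilde\varepsilon$ equal $\varepsilon(1+O(\varepsilon))$. If $|z|\le1$, then $g_1\ge1$ by (3.4). If $|z|\ge1$, then $|g_2|\le zg_2$. Thus

$$
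|g|\lesssim g_1+zg_2. \tag{3.8}
$$

From (3.4) and (3.5) we also get

$$
|G|\le1\quad\Longrightarrow\quad |z|\ge1,\quad\vartheta=1,\quad a\gtrsim\varepsilon\Omega^2|g|^{-3}. \tag{3.9}
$$

Put $p=2\Omega^2+z^2/2$ and $q=2-z^2/2\ge7/8$. Then

$$
\begin{aligned}
\operatorname{Re}(\bar M\tilde s)&=(1+O(\varepsilon))(\xi+\varepsilon p),&\operatorname{Im}(\bar M\tilde s)&=(1+O(\varepsilon))z,\\
\operatorname{Re}(MT)&=(1+O(\varepsilon))\xi+\varepsilon\big(q+O(\Omega_m+\varepsilon)\big),\quad&\operatorname{Im}(MT)&=z+O(\varepsilon|z|+\varepsilon\xi).
\end{aligned}
$$

By (3.8), $\xi|g_2|\lesssim\xi g_1+zg_2$. It follows that

$$
\begin{aligned}
|G|P&=(1+O(\varepsilon))\big[(\xi+\varepsilon p)g_1+zg_2\big],\\
|G|Q&=(1+O(\varepsilon))(\xi g_1+zg_2)+\varepsilon\big(q+O(\Omega_m+\varepsilon)\big)g_1,\\
|GJ|&=\varepsilon\Omega\,\big|\tfrac72G-2-\Omega^2+O(\Omega_m+\varepsilon)\big|.
\end{aligned} \tag{3.10}
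$$

*Step 3: $\Omega_m\le\delta_*$.* For small $\delta_*$, (3.8) and (3.10) give $P,Q\gtrsim\omega$. The lower bound for $F'$ will follow once we show

$$
|J|^2\le0.97\cdot4PQ. \tag{3.11}
$$

Suppose $\xi\ge\sqrt\varepsilon$. Then $\xi g_1+zg_2\ge\xi(g_1+z^2/g_1)\gtrsim\sqrt\varepsilon$, whereas $|GJ|\lesssim\varepsilon$. So (3.11) holds.

Suppose $\xi\le\sqrt\varepsilon$, and put $t=z^2\le9/4$. We use

$$
p\ge2\Omega^2,\qquad p+q\ge2,\qquad g_1^2\ge(2-t)_+,\qquad zg_1g_2\ge\tilde\varepsilon\Omega^2t.
$$

Multiplying the first two lines of (3.10) gives

$$
4|G|^2PQ\ge\big(1-O(\delta_*+\varepsilon)\big)\varepsilon^2\Omega^2I(t),\qquad I(t)=4(4-t)(2-t)_++8t.
$$

Here $I(t)=16+4(2-t)^2$ for $t\le2$, and $I\ge16$ for all $t$. On the other hand,

$$
|GJ|=\varepsilon\Omega\,\big|d+O(\delta_*+\sqrt\varepsilon)\big|,\qquad d=5-\tfrac72t-\Omega^2.
$$

If $d\ge0$, then $d\le\frac52(2-t)$, so $d^2\le\frac{25}{32}I(t)$. If $d<0$, then $|d|\le31/8$, so $d^2\le0.94\,I(t)$. This proves (3.11) for small $\delta_*$ and $\varepsilon$. We now fix $\delta_*$.

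*Step 4: $\Omega_m>\delta_*$.* By (3.10),

$$
F'\ge\Big(\frac a2-\frac{C\varepsilon}{|G|}\Big)|y|^2,\qquad \omega\le a+\frac{C\varepsilon}{|G|}.
$$

Since $\Omega>\delta_*$, (3.9) shows that $\varepsilon/|G|\le\delta a+C_\delta\varepsilon$ for every $\delta>0$. The lower bound for $F'$ follows.

*Step 5: the other assertions.* As $|g|\lesssim1$, we have $\omega\gtrsim\varepsilon\vartheta$. System (3.6) gives

$$
\big|(|y|^2)'\big|\lesssim\Big(a+\frac\varepsilon{|g|}+\frac{\varepsilon\Omega}{|G|}\Big)|y|^2.
$$

The last two terms are $O(\varepsilon)$ if $|G|\ge1$. If $|G|\le1$, they are $O(\omega)$, by (3.9) and the inequality $2\Omega/|G|\le|g|^{-1}+\Omega^2|g|^{-3}$.

Finally, $M(1\pm2i\Omega b)=1+O(\varepsilon(|s|+\Omega))$ and $a\ge0$. In the setting of assertion 3, this gives

$$
\pm F\ge-C\varepsilon(|s|+\Omega)\,|s/g|\,|\Phi|^2.
$$

If $|s|\le1$, we conclude using $|g|\ge1$. Otherwise we use $|s/g||\Phi|\lesssim|Z|$. ∎

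The flux may have the wrong sign at the boundaries, and may decrease near the core, by amounts of order $\varepsilon$. When the annulus is wide, the interior damping compensates for both. Put $\tau_0=1/\delta_*$. Since $\Omega_m\le1/\tau$, the error term in the bound for $F'$ vanishes for $\tau\ge\tau_0$.

**Lemma 3.** *Given $\lambda_0>0$, there is $\ell>\tau_0$ with the following property. For all sufficiently small $\varepsilon$ and large $R$, with thresholds depending only on $\lambda_0$, there is in each case below a Lipschitz function $\chi$ with $|\chi|\le1$ such that $\mathcal F=F+\chi|y|^2$ satisfies*

$$
\mathcal F'\ge\tfrac12c_1\omega|y|^2 \tag{3.12}
$$

*along solutions of (3.6).*

1. *On $[0,\ell]$, if $m\ge2$, or if $m=1$ and $|\lambda|\ge\lambda_0$. Here $\chi(\ell)=0$, and the inner condition in (3.7) implies $\mathcal F(0)\ge C_1\varepsilon|y(0)|^2$.*
2. *On $[L-\ell,L]$, if $m\ge2$, or if $m=1$ and $|\lambda|\ge L^{-5/2}$. Here $\chi(L-\ell)=0$, and the outer condition in (3.7) implies $\mathcal F(L)\le-c\varepsilon R^{-3}|y(L)|^2$.*

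*Proof.* We choose $\ell$ first, and then $\varepsilon$ and $R$, with $\log R\ge2\ell$. By Lemma 2,

$$
\mathcal F'\ge\big[c_1\omega-C_1\varepsilon1_{\{\tau<\tau_0\}}+\chi'-C|\chi|(\omega+\varepsilon)\big]|y|^2. \tag{3.13}
$$

*The inner interval.* We claim that

$$
\int_0^\ell\omega\ge\frac{4C_1(2+\tau_0)}{c_1}\,\varepsilon. \tag{3.14}
$$

For $m=1$, we have $|s|\ge\lambda_0/2$ when $\tau\ge\log(2/\lambda_0)$. So (3.14) holds for large $\ell$.

Let $m\ge2$. If $|s|\ge3/2$ somewhere in $[0,\ell]$, then $|s|\ge1.45$ on a subinterval of length $0.05$, and the integral is $\gtrsim1$. Otherwise,

$$
z(\tau)\le\tfrac32-m(1-e^{-\tau/m})\le\tfrac32-2(1-e^{-3})<-\tfrac13\qquad(\tau\ge6),
$$

and the integral is $\gtrsim\varepsilon(\ell-6)$. This proves (3.14).

Now take

$$
\chi(\tau)=C_1\varepsilon\big(2+\min(\tau,\tau_0)\big)-\delta\int_0^\tau\omega,
$$

with $\delta\le c_1/4$ chosen so that $\chi(\ell)=0$. We have $|\chi|\lesssim\varepsilon$ and $\omega\gtrsim\varepsilon e^{-2\ell}$. Hence (3.13) implies (3.12) for small $\varepsilon$. The sign of $\mathcal F(0)$ follows from Lemma 2.

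*The outer interval.* We first show that

$$
\int_{L-\ell}^L\omega\gtrsim\varepsilon\ell\,\vartheta(L). \tag{3.15}
$$

The function $d\mapsto z(L-d)-z(L)$ is increasing, convex and zero at $0$. So the set where $|z(L-d)|<|z(L)|/2$ is empty or lies in an interval $(d_1,3d_1)$. On at least a third of $[L-\ell,L]$ we therefore have $\vartheta\ge\vartheta(L)/4$, which proves (3.15).

It suffices to find $\Gamma\gtrsim\varepsilon R^{-3}$ such that:

- $F(L)\le\Gamma|y(L)|^2$ under the outer condition;
- $\int_{L-\ell}^L\omega\ge8\Gamma/c_1$;
- $\Gamma(\omega+\varepsilon)/\omega$ is small on $[L-\ell,L]$.

Indeed, we can then take $\chi=-\delta\int_{L-\ell}^\tau\omega$, with $\delta\le c_1/4$ chosen so that $\chi(L)=-2\Gamma$.

For $m\ge2$, take $\Gamma=C_1\varepsilon\vartheta(L)$. The first two requirements follow from Lemma 2 and (3.15). For the third, $|s(L)|\le|s(\tau)|+\ell\Omega(\tau)$ gives $\vartheta(L)\lesssim\ell^2\vartheta(\tau)$.

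For $m=1$, take

$$
\Gamma=R^{-1}\big(\varepsilon\vartheta+\min(1,a|G|)\big)(L).
$$

On the interval we have $|s|\ge L^{-5/2}/2$, so $\omega\gtrsim\varepsilon L^{-5}$. Since $R=e^L$, the third requirement holds. The outer condition gives $F(L)\le C|Z|^2/K$ if $|s(L)|\ge3/2$. Otherwise it gives

$$
F(L)\le C\,\frac{a|G|+\varepsilon}{K|s|^2}\,|Z|^2.
$$

As $K\asymp R^2$, the first requirement holds. The second follows from (3.15) and

$$
\int_{L-1}^La\gtrsim\min(1,a|G|)(L). \tag{3.16}
$$

If $|s(L)|\ge3/2$, then (3.16) follows from Lemma 2. Otherwise, $|G-G(L)|\le|G(L)|/10$ on an interval of length $c|G(L)|$ ending at $L$. On that interval, (3.5) gives two cases.

- If $\operatorname{Re}G(L)\le-|G(L)|/2$, then $|z|\ge1$ and $|g_2|\asymp|g|$. Hence $a\asymp|g|^{-1}$.
- If not, then $g_1\asymp|g|$ and $g_1^2+z^2\asymp1$. Hence $a\asymp(\xi+\varepsilon\Omega^2|s|^2)|g|^{-3}$.

In both cases $a\asymp a(L)$ on the interval, which proves (3.16). ∎

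### 3.4. The modes $m\ge2$

**Lemma 4.** *For $\varepsilon$ and $R$ as in Lemma 3, the resolvent of $\mathcal L$ on the mode $m$ exists and is bounded uniformly in $m\ge2$ and $\operatorname{Re}\lambda\ge0$.*

*Proof.* In this proof, constants may depend on $\alpha$, $R$ and $k$. By (3.4) and compactness, $|G|\gtrsim1+|s|^2$. Hence (3.3) takes the form $y'=\mathsf Ay+h$, where the matrix $\mathsf A$ of (3.6) and each of its $\tau$-derivatives are bounded uniformly in $m$ and $\lambda$. The conditions (3.7) acquire data $h_\pm$. With norms taken in $\tau$,

$$
\|h\|_{H^{k-1}}+|h_\pm|\lesssim[f]:=\|(f_1,f_2)\|_{H^k}+\|f_3\|_{H^{k-1}}+|f_-|+|f_+|.
$$

Use both corrections of Lemma 3, with $\chi=0$ between the two intervals. Then

$$
\mathcal F'\ge c|y|^2-C|h|^2,\qquad \mathcal F(0)\ge-C|h_-|^2,\qquad \mathcal F(L)\le C|h_+|^2.
$$

Integration gives $\|y\|_{L^2}\lesssim[f]$. This proves uniqueness, and hence solvability, for the boundary value problem.

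Differentiating the system gives $\|y\|_{H^k}\lesssim[f]$. The first equation of (3.3) then gives $\|\Phi\|_{H^{k+1}}\lesssim[f]$, and $U$ and $V$ are bounded in $H^k$. Finally, $\|f\|_{\mathcal H}\asymp m^{k-1/2}[f]$. By (3.2), the same scaling yields $\|w\|_{\mathcal H}\lesssim m^{k-1/2}[f]$. ∎

### 3.5. The mode $m=1$

**Lemma 5.** *For small $\varepsilon$ and large $R$, the only spectral point of the mode $m=1$ in $\operatorname{Re}\lambda\ge0$ is $0$. It is an isolated, algebraically simple eigenvalue.*

*Proof.* Here $\Omega=e^{-\tau}$ and $L=\log R$. A small absolute constant $\lambda_0$ will be fixed in Steps 1 and 2, independently of $\ell$. For $|\lambda|\ge\lambda_0$, Lemma 3 excludes nonzero solutions of (3.6)–(3.7). Assume that $|\lambda|\le\lambda_0$. Then $|G|\asymp1$.

*Step 1: factoring out the translation.* Write $\Phi=i\Omega U-\lambda B$. Since $S-i\Omega T=2i\lambda\Omega bs$, the homogeneous system becomes

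$$
U'=\frac\lambda G(2i\Omega bs\,U+TB),\qquad B'=\Big(1-\frac{2\Omega^2bs}G\Big)U+i\Omega\Big(\frac TG-2b\Big)B.
$$

The inner condition is satisfied by

$$
U(0)=1,\qquad B(0)=\frac{\lambda+3i}{(\lambda+i)(1+2ib(0))}.
$$

Using $K+1=2R^2$, the outer condition becomes $\mathcal E(\lambda)=0$, where

$$
\mathcal E(\lambda)=\lambda\Big[(s+2iR)U-s\Big(K+\frac{2ib}R\Big)B\Big]_{\tau=L}. \tag{3.17}
$$

We will show that the bracket does not vanish.

The quotient $\zeta=B/U$ solves

$$
\zeta'=p_0+p_1\zeta-\lambda p_2\zeta^2,
$$

where

$$
p_0=1-\frac{2\Omega^2bs}G,\qquad p_1=i\Omega\Big(\frac TG-2b-\frac{2\lambda bs}G\Big),\qquad p_2=\frac TG.
$$

We have $p_0=1+O(\varepsilon\Omega^2)$, $p_1=O(\Omega)$ and $p_2=O(1)$. Put $\tau_\lambda=|\lambda|^{-2/5}$. Since $|\lambda|\tau_\lambda^2\le\lambda_0^{1/5}$, Gronwall's inequality and a continuity argument give $|\zeta|\lesssim1+\tau$ on $[0,2\tau_\lambda]$. Substituting this into the equation gives

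$$
\zeta=\tau+O\big(1+|\lambda|(1+\tau)^3\big)\qquad(0\le\tau\le2\tau_\lambda). \tag{3.18}
$$

In particular, $\tau/2\le|\zeta|\le2\tau$ on $[\tau_1,2\tau_\lambda]$ for an absolute $\tau_1$. These bounds hold for all small complex $\lambda$ and $\varepsilon$, with $b=\varepsilon/(1+\varepsilon s)$, and $\zeta$ is holomorphic in both parameters.

*Step 2: $(2/L)^{5/2}\le|\lambda|\le\lambda_0$.* We have

$$
p_2=\frac s{2+s^2}+\varepsilon+O(\varepsilon|s|+\varepsilon^2),\qquad \operatorname{Re}\frac s{2+s^2}\asymp\xi.
$$

Thus $\operatorname{Re}p_2=O(\xi+\varepsilon)$ and $\operatorname{Im}p_1=O((\xi+\varepsilon)\Omega)$. After increasing $\tau_1$, we also have $\operatorname{Re}p_2\gtrsim\xi+\varepsilon$ for $\tau\ge\tau_1$.

Let $Y=\lambda\zeta$. Then

$$
(\operatorname{Re}Y)'=p_3\operatorname{Re}Y+\operatorname{Re}(\lambda p_0)-\operatorname{Im}p_1\operatorname{Im}Y+(\operatorname{Re}p_2)|Y|^2,
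$$

where

$$
p_3=\operatorname{Re}p_1-2\operatorname{Re}p_2\operatorname{Re}Y+2\operatorname{Im}p_2\operatorname{Im}Y.
$$

By (3.18), $\int_0^{\tau_\lambda}|p_3|\lesssim1$. Moreover,

$$
\operatorname{Re}Y(0)\ge-C(\xi+\varepsilon)|\lambda|,\qquad \operatorname{Re}(\lambda p_0)-\operatorname{Im}p_1\operatorname{Im}Y\ge-C(\xi+\varepsilon)|\lambda|(1+\tau)\Omega.
$$

Integration gives, for small $\lambda_0$,

$$
\operatorname{Re}Y(\tau_\lambda)\ge(\xi+\varepsilon)\big(c|\lambda|^2\tau_\lambda^3-C|\lambda|\big)\gtrsim(\xi+\varepsilon)|\lambda|^{4/5}.
$$

In terms of $Y$, the flux is

$$
F=|U|^2\big[\operatorname{Re}(Mg)\operatorname{Re}Y+\operatorname{Im}(Mg)(\operatorname{Im}Y-\Omega)\big].
$$

At $\tau_\lambda$ we have $\Omega\le|\lambda|$ and $|Y|\lesssim|\lambda|^{3/5}$. Also $\operatorname{Re}(Mg)\ge1$ and, by (3.5), $\operatorname{Im}(Mg)=O((\xi+\varepsilon)|\lambda|)$. Hence $F(\tau_\lambda)>0$.

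We may assume $\tau_\lambda\ge\tau_0$, and we have $\tau_\lambda\le L/2\le L-\ell$. Using only the outer correction of Lemma 3, we obtain $\mathcal F(L)>0$. So the outer condition cannot hold.

*Step 3: $|\lambda|<(2/L)^{5/2}$.* Now (3.18) holds on all of $[0,L]$. Suppose that the bracket in (3.17) vanishes. Then $s(L)\ne0$ and

$$
\zeta(L)=\frac{1+2iR/s(L)}{K+2ib(L)/R}.
$$

Since $|\zeta(L)|\asymp L$, this forces $|s(L)|\lesssim1/(RL)$. In particular, $0<|\lambda|\le2/R$. Taking imaginary parts gives

$$
\operatorname{Im}\zeta(L)\ge cRL^2\xi-C\varepsilon LR^{-3}. \tag{3.19}
$$

We now compute this imaginary part from the differential equation. At $\lambda=0$, (3.18) and holomorphy give $\zeta=\zeta_0+i\varepsilon\zeta_1+O(\varepsilon^2)$, uniformly in $\tau$. Put $j=\sqrt{2-\Omega^2}$ and $E=\Omega/j^2-\Omega$. To first order in $\varepsilon$,

$$
p_0=1-\frac{2i\varepsilon\Omega^3}{j^2},\qquad p_1=-\frac{j'}j-2i\varepsilon E',\qquad \zeta(0)=3-6i\varepsilon.
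$$

Thus $\zeta_0$ and $\zeta_1$ are real, and

$$
(j\zeta_0)'=j,\qquad (j\zeta_1+2Ej\zeta_0)'=2Ej-\frac{2\Omega^3}j=-\frac{2\Omega}j.
$$

Since $E(0)=0$ and $E\zeta_0\to0$ at infinity,

$$
\sqrt2\,\zeta_1(\infty)=-6-\int_0^1\frac{2\,d\Omega}{\sqrt{2-\Omega^2}}=-6-\frac\pi2.
$$

Hence $\operatorname{Im}\zeta(L)\le-5\varepsilon$ at $\lambda=0$, for small $\varepsilon$ and large $L$.

On the polydisc $|\lambda|<(2/L)^{5/2}$, $|\varepsilon|<c$, we have $|\zeta(L)|\le2L$. Moreover, $\zeta(L)$ is real when $\varepsilon=0$ and $\lambda\in i\mathbb R$. Cauchy's estimates for $\partial_\lambda\zeta$ and $\partial_\lambda\partial_\varepsilon\zeta$ therefore give, for $|\lambda|\le2/R$,

$$
\operatorname{Im}\zeta(L)\le-5\varepsilon+C(\xi+\varepsilon|\lambda|)L^{7/2}\le-4\varepsilon+C\xi L^{7/2}.
$$

This contradicts (3.19) for large $R$.

We have shown that the boundary value problem is uniquely solvable for $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$, and that $\mathcal E$ has a simple zero at $0$. Near $0$, variation of constants expresses the resolvent as a holomorphic family divided by $\mathcal E$. So its pole is simple. The kernel is one-dimensional because of the inner condition. ∎

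**Theorem 1.** *There are absolute constants $\alpha_*$ and $R_*$ with the following property. For $\alpha\ge\alpha_*$ and $R\ge R_*$, there are $C,\gamma>0$ and a bounded linear map $p:\mathcal H\to\mathbb R^2$, depending on $\alpha,R,k$, such that*

$$
\|e^{t\mathcal L}w-w_{p(w)}\|_{\mathcal H}\le Ce^{-\gamma t}\|w\|_{\mathcal H}\qquad(t\ge0).
$$

*Proof.* The Gearhart–Prüss theorem [13, Thm. V.1.11] states that a $C_0$ semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded in $\operatorname{Re}\lambda>0$. By Lemma 4, it applies to the sum of the modes $|m|\ge2$.

On the modes $m=\pm1$ the generator is bounded. Lemma 5 therefore gives exponential convergence to the kernel, which consists of the translation modes. Lemma 1 covers $m=0$. ∎

## 4. Nonlinear stability for fat mills

We first check that (2.1) is a smooth ODE near the mill.

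**Lemma 6.** *The map $\mathcal N:H^k(A)\times H^{k-1}(A)\to H^k(A)$ is real analytic near $(\mathrm{Id},1)$.*

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$, and let $\mathcal Cf=(\pi x)^{-1}*f$ be the Cauchy transform. Then $\overline{\mathcal N}=(\mathcal C\rho)\circ X$.

Extend $X-\mathrm{Id}$, by a bounded linear operator, to $h\in H^k(\mathbb C)$ supported in a disc $B\supset\bar A$. Let $\mathcal P$ be the Banach algebra of functions supported in $\bar B$ that are $H^{k-1}$ on each component of $B\setminus\partial A$. By transmission regularity, the operator

$$
f\mapsto(\partial h)f-(\bar\partial h)\,\partial\mathcal Cf
$$

has norm $O(\|h\|_{H^k})$ on $\mathcal P$. For small $h$, a Neumann series therefore solves

$$
(1+\partial h)f-(\bar\partial h)\,\partial\mathcal Cf=\mu1_A,
$$

with $f\in\mathcal P$ depending analytically on $(h,\mu)$.

By the chain rule, this equation says that $\bar\partial\big[(\mathcal Cf)\circ X^{-1}\big]=\rho$. The function in brackets vanishes at infinity, so it equals $\mathcal C\rho$. Thus $\overline{\mathcal N}=\mathcal Cf|_A$, which is analytic in $(h,\mu)$ with values in $H^k(A)$. ∎

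Let $X_*(t):(r,\theta)\mapsto(r,\theta+t/r)$ be the flow of the mill. For a solution of (2.1), define $q=(q_1,q_2,q_3)$ by

$$
(X,\dot X,\mu)\circ X_*(t)^{-1}=(\mathrm{Id}+q_1,\ e_\theta+q_2,\ 1+q_3).
$$

We measure $q$ in $H^k\times H^k\times H^{k-1}$. Note that $\int q_3=0$.

Equation (2.1) is invariant under relabeling of the particles, so Lemma 6 also applies near each $X_*(t)$. Hence, for any fixed $t_1$ and sufficiently small $q(0)$, the solution exists uniquely on $[0,t_1]$, and

$$
\|q(t)-q^{\rm lin}(t)\|\le C(t_1)\|q(0)\|^2, \tag{4.1}
$$

where $q^{\rm lin}$ solves the linearized equation with the same data.

The function $q^{\rm lin}$ need not decay, because particles that change radius drift apart. We remove this drift with the map

$$
\Pi q=\big(q_2-q_1\cdot\nabla e_\theta,\ \ q_3-\operatorname{div}q_1,\ \ q_1\cdot e_r|_{\partial A}\big)\in\mathcal H.
$$

**Lemma 7.** *We have $\Pi q^{\rm lin}(t)=e^{t\mathcal L}\Pi q(0)$. The map $\Pi$ has a bounded right inverse, and*

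$$
\ker\Pi=\{(h,\ h\cdot\nabla e_\theta,\ \operatorname{div}h):\ h\in H^k(A)\text{ tangent to }\partial A\}.
$$

*Proof.* The last two assertions follow from the definition of $\Pi$ and the trace theorem.

For the first, write $q=q^{\rm lin}$ and $\Pi q=(v,\sigma,\eta_\pm)$. The variation of the density is $q_31_A-\operatorname{div}(q_11_A)=\Sigma$. The unperturbed force is $e_\theta\cdot\nabla e_\theta$. With $D$ acting on Cartesian components, the linearization of (2.1) is therefore

$$
Dq_1=q_2,\qquad Dq_3=0,\qquad Dq_2=-2\alpha(q_2\cdot e_\theta)e_\theta+q_1\cdot\nabla(e_\theta\cdot\nabla e_\theta)-\nabla\phi.
$$

Since $q_2\cdot e_\theta=v_\theta$ and $\operatorname{div}e_\theta=0$, the product rule gives

$$
Dv+v\cdot\nabla e_\theta=-2\alpha v_\theta e_\theta-\nabla\phi,\qquad D\sigma=-\operatorname{div}v,\qquad D(q_1\cdot e_r)=v_r.
$$

These are the equations (3.1). The computation is valid for smooth data and extends by density. ∎

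**Theorem 2.** *Let $\alpha\ge\alpha_*$ and $0<u_0\le u_*:=(R_*^2-1)^{-1/2}$. For every integer $k\ge3$, there are $\delta,C,\gamma>0$ with the following property. Each initial state with $d_0(0)\le\delta$ generates a unique global solution, and there is $p\in\mathbb R^2$ such that*

$$
|p|\le C\,d_0(0),\qquad d_p(t)\le Ce^{-\gamma t}\,d_0(0)\quad\text{for all }t\ge0.
$$

*Proof.* Choose a parametrization of the initial state for which $\nu=\|q(0)\|$ is close to $d_0(0)$. We have $\Pi(p,0,0)=w_p$. Hence Theorem 1, Lemma 7 and (4.1) give

$$
q(t_1)=(p_1,0,0)+(h,\ h\cdot\nabla e_\theta,\ \operatorname{div}h)+\hat q,
$$

where $h$ is tangent to $\partial A$ and

$$
|p_1|\le C\nu,\qquad \|h\|_{H^k}\le C(t_1)\nu,\qquad \|\hat q\|\le Ce^{-\gamma t_1}\nu+C(t_1)\nu^2.
$$

The constant $C$ does not depend on $t_1$.

Define $\psi(r,\theta)=(r+h_r,\ \theta+h_\theta/r)$. For small $\nu$, this is an $H^k$ diffeomorphism of $\bar A$. Since $e_\theta$ is smooth,

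$$
(\psi,\ e_\theta\circ\psi,\ \det\nabla\psi)=(\mathrm{Id}+h,\ e_\theta+h\cdot\nabla e_\theta,\ 1+\operatorname{div}h)+O(\|h\|_{H^k}^2)
$$

in $H^k\times H^k\times H^{k-1}$.

Reparametrize the state at time $t_1$ by $(\mathrm{Id}+q_1(t_1))\circ\psi^{-1}$. Its deviation from the mill centered at $p_1$ is

$$
\tilde q=\Big(\mathrm{Id}+q_1-p_1-\psi,\ \ e_\theta+q_2-e_\theta\circ\psi,\ \ \frac{1+q_3-\det\nabla\psi}{\det\nabla\psi}\Big)\circ\psi^{-1}.
$$

Because $k\ge3$, composition with $\psi^{-1}$ is uniformly bounded on $H^k$ and $H^{k-1}$ for $\psi$ near the identity in $H^k$. Therefore

$$
\|\tilde q\|\le C'e^{-\gamma t_1}\nu+C'(t_1)\nu^2.
$$

Fix $t_1$ with $C'e^{-\gamma t_1}\le1/4$. Then choose $\delta$ so small that $\|\tilde q\|\le\nu/2$.

The equations are invariant under translations and relabelings, so we may repeat this step indefinitely. At time $nt_1$, the deviation from the mill centered at $p_1+\dots+p_n$ is at most $2^{-n}\nu$, and $|p_{n+1}|\le C2^{-n}\nu$. Estimate (4.1) controls the intermediate times. The theorem follows with $p=\sum p_n$ and decay rate $(\log2)/t_1$. Uniqueness follows from local uniqueness for the ODE on each step. ∎

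The conclusion extends to potentials whose mills are not explicit.

**Corollary 1.** *Fix $\alpha$, $u_0$ and $k$ as in Theorem 2. If $W_1\in C^\infty(\mathbb R^2)$ is radial and $\|W_1\|_{C^{k+3}}$ is small enough, then the potential $W+W_1$ has a fat mill near the one above. This mill is nonlinearly exponentially stable in the same sense.*

*Proof.* For a small radial $\varphi\in C^{k+3}$, put $Q(r)=r^2-u_0^2+r\varphi'(r)$. Define $r_\pm$ by $Q(r_-)=0$ and $Q(r_+)=1$, and let $\rho_\varphi=Q'/(2\pi r)$ on $r_-<r<r_+$. By Newton's theorem, this is a mill for $W+W_1$ if $\varphi=W_1*\rho_\varphi$. The map $\varphi\mapsto\rho_\varphi$ is Lipschitz from $C^2$ to $L^1$. The contraction principle therefore gives a fixed point, and it is smooth.

Rescale so that the inner radius and the speed equal $1$, and call the rescaled density $\rho_*$. In the variables $(v,\sigma,\rho_*\eta_\pm)$, the new linearization is a small bounded perturbation of $\mathcal L$, taken at nearby values of $(\alpha,R)$.

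The estimate of Theorem 1 holds uniformly for nearby $(\alpha,R)$. For $|m|\ge2$ this follows from the proof of Lemma 4, taking the thresholds with some margin. For $|m|\le1$ it follows from norm continuity after mapping $[1,R]$ to a fixed interval. Thus the resolvent is uniformly bounded on $\{\operatorname{Re}\lambda\ge-\gamma/2,\ |\lambda|\ge\gamma/4\}$, and this bound survives the perturbation.

The spectral projection near $0$ keeps rank two, so its range consists of the translation modes of the new mill. The Gearhart–Prüss theorem gives exponential decay on the complement.

Finally, the additional force is a smooth function of $(X,\mu)$. The proof of Theorem 2 applies with $\rho_*+q_3$ in place of $1+q_3$, with $\operatorname{div}(\rho_*\,\cdot)$ in place of $\operatorname{div}$, and with $(\rho_*\circ\psi)\det\nabla\psi$ in place of $\det\nabla\psi$. ∎

## 5. Instability at large asymptotic speed

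When $u_0$ is large, the annulus is thin, and its interior no longer compensates for the boundary terms in the flux. In this regime the mill loses stability.

**Theorem 3.** *Fix $\alpha>0$ and $m\ge3$. For all sufficiently large $u_0$, the operator $\mathcal L$ has an eigenvalue in the mode $m$ with*

$$
\operatorname{Re}\lambda=\frac{m(m-2)}{16\,\alpha\,u_0^4}+O(u_0^{-6})>0.
$$

*Proof.* Constants may now depend on $\alpha$ and $m$. Put $h=\log R$, so that $L=mh$, and let $s_c=(s(0)+s(L))/2$. Near $s=0$ we have $G\ne0$, and (3.3) applies. The quotient $Y=GU/\Phi$ solves

$$
Y'=-T+\Big(\frac{S+G'}G+2i\Omega b\Big)Y+\frac{\tilde s}GY^2,
$$

with boundary conditions

$$
Y(0)=-s(1+2i\Omega b)\big|_{0},\qquad Y(L)=s(1-2i\Omega b)\big|_{L}.
$$

Solve from $\tau=0$. The mismatch at $L$ is analytic in $(s_c,h)$ near $(0,0)$, and it equals $2s_c$ when $h=0$. The implicit function theorem gives a root $s_c=O(h)$, and hence an eigenvalue.

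Along this solution, $s$, $Y$ and

$$
S+G'=i\Omega\big(-s+2bs^2+4\Omega^2b^2s+2b(1-\Omega^2)\big)
$$

are all $O(h)$. Also $T=2\varepsilon+(1-2i\varepsilon/m)s+O(h^2)$. Integrating the equation gives

$$
Y(L)-Y(0)=-2\varepsilon L+i\varepsilon L\big(Y(0)+Y(L)\big)+O(h|s_c|+h^3).
$$

Since $s(0)-s(L)=iL(1-h/2)+O(h^3)$, the boundary conditions give

$$
\begin{aligned}
Y(L)-Y(0)&=2s_c-2\varepsilon L(1-h)+O(h|s_c|+h^3),\\
Y(0)+Y(L)&=-iL+O(|s_c|+h^2).
\end{aligned}
$$

Comparing these expressions, we find

$$
2s_c=\varepsilon L(L-2h)+O(h^3)=\varepsilon m(m-2)h^2+O(h^3).
$$

The result follows from $\operatorname{Re}\lambda=\operatorname{Re}s_c$, $\varepsilon=1/(2\alpha)$ and $h=\frac12u_0^{-2}+O(u_0^{-4})$. ∎

**Remark.** Theorems 2 and 3 show that, for $\alpha\ge\alpha_*$, increasing the speed destabilizes the fat mill. This agrees with the simulations of [1] for a different power law. We have not computed $\alpha_*$ or $u_*$, nor located the transition. Our results do not cover perturbations with several velocities at one point, or potentials with weaker than Newtonian repulsion, such as the Morse potential.
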